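# Sharp local limit theorems for random walks in balanced environments on ℤ

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a balanced nearest-neighbour walk in an arbitrary environment on ℤ, we bound the error in the local limit theorem from above and below by the error in the mean exit times from intervals. This gives necessary and sufficient conditions for the theorem and for polynomial rates in it. We also prove Stenlund's conjecture on aperiodicity and compute the first correction to the Gaussian. For i.i.d. environments we find the exact order of the error, its limit law, and its law of the iterated logarithm. This answers a question of Andres, Croydon and Kumagai.

## 1. Setting and previous results

Fix $\omega_k\in(0,\frac12]$, $k\in\mathbb Z$, and put $m_k=1/\omega_k\ge2$. Write $\nabla f(k)=f(k+1)-f(k)$ and $\Delta f(k)=\nabla f(k)-\nabla f(k-1)$.

The discrete-time walk $X$ has transition operator $P=I+\omega\Delta$. It is aperiodic unless $\omega\equiv\frac12$. The continuous-time walk $Y$ has generator $\omega\Delta$. We write $Z$ for either walk, started at $0$. For $X$, times are integers.

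For a parameter $\mu>0$ put
$$p_t(k)=\omega_k\,\mathbb P(Z_t=k),\qquad g_t(x)=\frac{e^{-\mu x^2/4t}}{\sqrt{4\pi\mu t}},\qquad \Phi_t(x)=\mu\int_{-\infty}^xg_t .$$
Thus $\Phi_t$ is the distribution function of $N(0,2t/\mu)$. The errors in the local and central limit theorems are
$$\mathcal E(t)=\sqrt t\,\sup_{k\in\mathbb Z}|p_t(k)-g_t(k)|,\qquad \mathcal K(t)=\sup_{x\in\mathbb R}|\mathbb P(Z_t\le x)-\Phi_t(x)|.$$

Stenlund [S] proved that $\sqrt t\,(p_t(k)-g_t(k))\to0$ uniformly for $k/\sqrt t$ in compact sets, under the following hypotheses.

- **(A1)** $Z_t/\sqrt t$ converges in law to a nondegenerate centred Gaussian.
- **(A2)** $\frac1n\sum_{j=1}^nm_j\to\mu$ and $\frac1n\sum_{j=1}^nm_{-j}\to\mu$.
- **(A3)** $\sup_{t,k}\sqrt t\,\mathbb P(Z_t=k)<\infty$.
- **(A4)** In discrete time, $\sup_{N\ge n\ge0}\sqrt n\sum_{i=n}^N\big(\mathbb P(X_{2i+2}=0)-\mathbb P(X_{2i+1}=0)\big)<\infty$.

He suggested, on the basis of simulations, that under the other hypotheses (A4) is equivalent to aperiodicity.

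The strongest later results that I know are these.

- Derrien [D] proved a local limit theorem without ellipticity for stationary ergodic conductances on ℤ.
- Dolgopyat and Goldsheid [DG] gave sufficient conditions, for fixed environments on a strip, for a local limit theorem and for a central limit theorem with polynomial error.
- For i.i.d. $m_k$, the walk $Y$ is the Bouchaud trap model. Andres, Croydon and Kumagai [ACK] obtained rates for Pareto tails of index $\alpha>2$. For $\theta<\frac{\alpha-2}{10(2\alpha-1)}$, they proved almost surely that $\mathcal K(t)=O(t^{-\theta})$ and that the local error on compact sets is $o(t^{-\theta/3})$. These exponents are below $1/20$ and $1/60$. Their annealed Berry–Esseen bound is $t^{-1/10}(\log t)^{1/5}$. They asked for the optimal rate in the local limit theorem, and raised the question of the second-order behaviour of the heat kernel.
- Oishi [O] extended the quenched bounds to $\alpha>1$, at least doubled their exponents, and gave annealed heat kernel estimates. These are upper bounds, obtained from general estimates which he notes are probably not optimal.

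In related uniformly elliptic models, Gu [G] found Gaussian fluctuations for one-dimensional divergence-form equations, and Guo and Tran [GT] obtained homogenization rates for balanced walks in higher dimensions.

## 2. Results

Put $\rho_j=m_j-\mu$. For an integer $R\ge1$ and $|k|\le R$, let $T_R(k)$ be the mean time for the walk started at $k$ to reach $\{-R,R\}$. It is the same for $X$ and $Y$. Define
$$\eta(R)=\frac{1+\max_{|k|\le R}\big|T_R(k)-\frac\mu2(R^2-k^2)\big|}{R^2},\qquad \delta(R)=\frac{1+\max_I\big|\sum_{j\in I}\rho_j\big|}{R},$$
where $I$ runs over the subintervals of $[-R,R]$. Set
$$\eta_t=\sup_{R\ge\sqrt t}e^{-R/\sqrt t}\eta(R),\qquad \delta_t=\sup_{R\ge\sqrt t}e^{-R/\sqrt t}\delta(R).$$

**Theorem 1 (two-sided bounds).** *For every environment, every $\mu>0$ and all $t\ge1$,*
$$|p_t(k)-g_t(k)|\le C\,t^{-1/2}e^{-4|k|/\sqrt t}\min(1,\eta_t)\qquad(k\in\mathbb Z),\tag{1}$$
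$$\sum_k|\mathbb P(Z_t=k)-m_kg_t(k)|\le C\eta_t,\qquad \mathcal K(t)\le C\delta_t.\tag{2}$$
*Conversely, for every integer $R\ge1$, with $t=\lceil\mu\rceil R^2$,*
$$\min(1,\eta(R))\le C\Big(R^{-2}+R\sup_{t\le s\le2t}\max_{|k|\le R}|p_s(k)-g_s(k)|\Big),\tag{3}$$
$$\min(1,\delta(R))\le C\Big(R^{-1}+\sup_{R^2\le s\le3R^2}\mathcal K(s)\Big).\tag{4}$$
*The constant depends only on $\mu$, with one exception. In discrete time with $\mu=2$, (1) and (2) are asserted for aperiodic walks only, and their constant may depend on the environment.*

**Corollary 2 (exact criteria).** *Let $Z=Y$, or let $Z=X$ be aperiodic. The following are equivalent:*

1. *(A2) holds;*
2. *$Z_t/\sqrt t$ converges in law to $N(0,2/\mu)$;*
3. *$\sqrt t\max_{|k|\le\sqrt t}|p_t(k)-g_t(k)|\to0$;*
4. *$\mathcal E(t)\to0$ and $\sum_k|\mathbb P(Z_t=k)-m_kg_t(k)|\to0$.*

*When they hold, (A3) is equivalent to $\inf_k\omega_k>0$. Moreover,*
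$$\mathcal E(t)=O(t^{-\beta/2})\iff\eta(R)=O(R^{-\beta})\qquad(0<\beta\le2),$$
$$\mathcal K(t)=O(t^{-\beta/2})\iff\delta(R)=O(R^{-\beta})\qquad(0<\beta\le1).$$
*The same equivalences hold with $o$ in place of $O$, for $\beta<2$ and $\beta<1$ respectively.*

So either of (A1), (A2) alone implies Stenlund's conclusion, uniformly on ℤ, and each is necessary. The implication from (A2) to (A1) is classical [St]. For qualitative local limit and Tauberian theorems in related settings, see [CH, KK].

**Theorem 3 (Stenlund's conjecture).** *In every environment, (A4) holds if and only if $X$ is aperiodic.*

**Theorem 4 (first correction).** *Let $t\ge1$ and $\delta_t<\infty$. In discrete time assume $\mu>2$. Put*
$$\ell_t(k)=\frac1{2\mu}\sum_j\rho_j\,g_t'(|j|+|k-j|).$$
*Then, with $C$ depending only on $\mu$,*
$$\sqrt t\,\sup_k|p_t(k)-g_t(k)-\ell_t(k)|\le C\min(\delta_t,\delta_t^2),\tag{5}$$
$$\sup_x\Big|\mathbb P(Z_t\le x)-\sum_{k\le x}\big(m_kg_t(k)+\mu\ell_t(k)\big)\Big|\le C\min(\delta_t,\delta_t^2).\tag{6}$$

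Below, $\mathbf P$ and $\mathbf E$ refer to the law of the environment.

**Theorem 5 (i.i.d. environments).** *Let the $m_j$ be i.i.d. and nonconstant, with mean $\mu<\infty$. The following hold for both walks.*

**(a)** *Suppose $\varsigma^2=\operatorname{Var}m_0<\infty$. Put $\sigma=\sqrt{2/\mu}$ and $J=e^{-1}+\int_1^\infty r^2e^{-r^2}dr$. Almost surely,*
$$\limsup_{t\to\infty}\frac{t^{1/4}\mathcal E(t)}{\sqrt{\log\log t}}=\frac{\varsigma}{4\mu}\sqrt{\frac{\sigma J}{\pi}},\qquad 0<\limsup_{t\to\infty}\frac{t^{1/4}\mathcal K(t)}{\sqrt{\log\log t}}<\infty .$$

**(b)** *Suppose $a_n^{-1}\sum_{j=1}^n\rho_j$ converges in law to $\mathcal S(1)$, where $\mathcal S$ is a nondegenerate two-sided stable Lévy process of index $\alpha\in(1,2]$. Then the linear interpolation of*
$$k/\sqrt t\ \longmapsto\ t\,(p_t(k)-g_t(k))/a_{\lceil\sqrt t\rceil}$$
*converges in law in $C_0(\mathbb R)$ to*
$$x\longmapsto\frac1{2\mu}\int g_1'(|y|+|x-y|)\,d\mathcal S(y).$$
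*In particular, $\sqrt t\,\mathcal E(t)/a_{\lceil\sqrt t\rceil}$ has a limit law on $(0,\infty)$.*

**(c)** *For $1<\alpha<2$, we have $\mathcal E(t)=o(t^{-(\alpha-1)/(2\alpha)})$ almost surely if and only if $\mathbf Em_0^\alpha<\infty$. The same holds for $\mathcal K$.*

**(d)** *If $1<\alpha\le2$ and $\mathbf Em_0^\alpha<\infty$, then*
$$\sqrt t\,\sup_k|\mathbf Ep_t(k)-g_t(k)|+\sup_x|\mathbf E\,\mathbb P(Z_t\le x)-\Phi_t(x)|=O(t^{-(\alpha-1)/2}).$$

For the Pareto model of [ACK, O], part (b) shows that the exact order of $\mathcal E(t)$ in probability is
$$t^{-1/4}\ \ (\alpha>2),\qquad t^{-1/4}\sqrt{\log t}\ \ (\alpha=2),\qquad t^{-(\alpha-1)/(2\alpha)}\ \ (1<\alpha<2).$$
With finite variance, (d) improves the annealed Berry–Esseen rate to $t^{-1/2}$. This is optimal, because $Z_t$ is integer-valued and $\Phi_t(1)-\Phi_t(0)\asymp t^{-1/2}$.

**Method.** We write the heat kernel as a contour integral of the resolvent and compare with the Gaussian resolvent. Two summations by parts replace $\rho$ by the exit-time error, which plays the role of the corrector in homogenization. Parity effects come from the other end of the spectrum, where aperiodicity appears as a nonzero killing potential.

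**Notation.** Constants $c,C$ depend only on $\mu$ unless stated otherwise. For $t\ge1$ put
$$L=\sqrt t,\qquad R_0=\lceil L\rceil,\qquad W(x)=e^{|x|/L}.$$
We often use $W(k)\le W(j)W(k-j)$. The indicator of $\{j\}$ is $\mathbf 1_j$.

## 3. Summation estimates

The function $T_R$ solves $-\Delta T_R=m$ on $|k|<R$ and vanishes at $\pm R$. Hence
$$T_R(k)=\sum_{|j|<R}\gamma_R(k,j)m_j,\qquad \gamma_R(k,j)=\frac{(R+\min(k,j))(R-\max(k,j))}{2R}.$$
The function $h_R(k)=T_R(k)-\frac\mu2(R^2-k^2)=\sum_{|j|<R}\gamma_R(k,j)\rho_j$ solves $-\Delta h_R=\rho$ on $|k|<R$. If $f$ vanishes for $|j|\ge R$, summation by parts gives
$$\Big|\sum\rho f\Big|\le R^2\eta(R)\sum|\Delta f|.\tag{7}$$
If $f$ is also nonnegative and unimodal, its superlevel sets are intervals, so
$$\Big|\sum\rho f\Big|\le(R\delta(R)-1)\max f.\tag{8}$$
Taking $f=\gamma_R(k,\cdot)\le R/2$ shows that $\eta(R)\le\delta(R)$. Therefore
$$cL^{-2}\le\eta_t\le\delta_t,\qquad \delta_t\ge c/L.\tag{9}$$

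Define $F$ by $F(0)=0$ and $F(j)-F(j-1)=\rho_j$. With $R=\max(|j|,R_0)$,
$$|F(j)|\le R\delta(R)\le CL\delta_tW(j)^2.\tag{10}$$

**Lemma 6.** *Let $fW^3$ be bounded. Whenever the right sides are finite,*
$$\Big|\sum\rho f\Big|\le CL^2\eta_t\sum W^2|\Delta f|,\tag{11}$$
$$\sup_{x\le\infty}\Big|\sum_{j\le x}\rho_jf(j)\Big|\le CL\delta_t\sum W^2|\nabla f|,\tag{12}$$
$$\sum mW^{-3}\le CL(1+\eta_t).\tag{13}$$

*Proof.* Let $H$ solve $-\Delta H=\rho$ on ℤ with $H(\pm R_0)=0$. For $R\ge R_0$, the function $H-h_R$ is affine on $[-R,R]$ and has modulus at most $R^2\eta(R)$ at $\pm R_0$. So $|H|\le2(R/R_0)R^2\eta(R)$ on $[-R,R]$. Taking $R=\max(|j|,R_0)$ gives $|H(j)|\le CL^2\eta_tW(j)^2$. Now (11) follows from $\sum\rho f=-\sum H\Delta f$.

For (12), use Abel summation and (10). The boundary term is controlled by $W(j)^2|f(j)|\le\sum W^2|\nabla f|$.

Finally, for $R\ge R_0$,
$$\sum_{|j|\le R}m_j\le\frac2RT_{2R}(0)\le CR(1+\eta_te^{2R/L}).$$
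Summing over shells of width $R_0$ gives (13). ∎

## 4. The resolvent

The operator $\omega\Delta$ is self-adjoint on $\ell^2(m)$, with spectrum in $[-2,0]$. For $z\notin[-2,0]$, let $G_z(\cdot,j)=(z-\omega\Delta)^{-1}(\mathbf 1_j/m_j)$, and put $\tilde G_z(k,j)=-(-1)^{k-j}G_{-2-z}(k,j)$. Since $\Delta[(-1)^ku]=-(-1)^k(\Delta u+4u)$, we have
$$(zm-\Delta)G_z(\cdot,j)=\mathbf 1_j,\qquad (zm+V-\Delta)\tilde G_z(\cdot,j)=\mathbf 1_j,\qquad V=2m-4\ge0.$$
We omit $j$ when $j=0$. The walk $X$ is aperiodic exactly when $V\not\equiv0$.

**Lemma 7.** *If $0<|z|\le2$ and $\operatorname{Re}z\ge-2|\operatorname{Im}z|$, then, with absolute constants,*
$$|G_z(k,j)|+|\tilde G_z(k,j)|\le C|z|^{-1/2}e^{-c|z|^{1/2}|k-j|}.$$

*Proof.* We use the exponential weights of Combes and Thomas [CT]. By translation take $j=0$. Let $u\in\ell^2(m)$ solve $(zm+U-\Delta)u=\mathbf 1_0$, where $U$ is $0$ or $V$. Put $\lambda=|z|^{1/2}$, $\psi(k)=e^{\theta\min(|k|,N)}$ with $0<\theta\le1$, and $v=\psi u$. Testing the equation against $\psi^2\bar u$ gives
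$$z\sum m|v|^2+\sum U|v|^2+\sum\nabla(v/\psi)\nabla(\psi\bar v)=\overline{v(0)}.$$
On the edge $\{k,k+1\}$, put $b=\nabla\log\psi(k)$ and $w=v(k+1)\overline{v(k)}$. Then
$$\nabla(v/\psi)\nabla(\psi\bar v)=|\nabla v|^2-2(\cosh b-1)\operatorname{Re}w+2i\sinh b\,\operatorname{Im}w.$$
Here $|b|\le\theta$ and $|\operatorname{Im}w|\le|v(k)||\nabla v(k)|$. So the last two terms contribute at most $C(\theta^2\|v\|_2^2+\theta\|v\|_2\|\nabla v\|_2)$ in total, where the norms are unweighted.

In our sector, $|zx+y|\ge c(|z|x+y)$ for all $x,y\ge0$. Taking $\theta$ to be a small multiple of $\lambda$ and using $m\ge2$, we obtain
$$Q:=\lambda^2\|v\|_2^2+\|\nabla v\|_2^2\le C|v(0)|.$$
Also $\|v\|_\infty^2\le2\|v\|_2\|\nabla v\|_2\le Q/\lambda$. Hence $\|v\|_\infty\le C/\lambda$. Let $N\to\infty$. ∎

**The contour.** Fix a large constant $A=A(\mu)\ge25$. For $t\ge A$ put $z_0=A/t$. Let $\mathcal C$ consist of the two segments
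$$z=(1-y)z_0+y(-1\pm i/2),\qquad0\le y\le1,$$
oriented upwards. Lemma 7 applies on $\mathcal C$, and there
$$z_0/7\le|z|\le z_0+2y,\qquad \max(|e^z|,|1+z|)\le e^{z_0-y/2}.$$

Put $\kappa=\sqrt{\mu z}$ and $\Gamma_z(x)=e^{-\kappa|x|}/(2\kappa)$. Choose $A$ so large that $\operatorname{Re}\kappa\ge10/L$ for all $y\ge0$, and that on $\mathcal C$
$$|G_z(k,j)|+|\tilde G_z(k,j)|+|\Gamma_z(k-j)|\le CL\,W(k-j)^{-10}.\tag{14}$$

Write $a\lesssim b$ if $a\le C(t|z|)^Nb$ on $\mathcal C$ for some absolute $N$. Note that $t|z|\ge1$ and $|z|\lesssim L^{-2}$. Since $t|z|\le A+2ty$, for $B$ independent of $z$ we have
$$|f_z|\lesssim B\quad\Longrightarrow\quad\int_{\mathcal C}e^{-ty/2}|f_z|\,|dz|\le CBL^{-2}.\tag{15}$$
This bounds $\mathcal I[f]:=\frac1{2\pi i}\int_{\mathcal C}e^{tz}f_z\,dz$, and also the same integral with $(1+z)^t$ in place of $e^{tz}$.

The rhombus $\mathcal C\cup(-2-\mathcal C)$ surrounds $[-2,0]$. By reversibility, $p_t$ is $P^t(\mathbf 1_0/m_0)$ or $e^{t\omega\Delta}(\mathbf 1_0/m_0)$. Cauchy's formula therefore gives, respectively,
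$$p_t(k)=\frac1{2\pi i}\int_{\mathcal C}(1+z)^t\big[G_z(k)+(-1)^{t+k}\tilde G_z(k)\big]dz,$$
$$p_t(k)=\frac1{2\pi i}\int_{\mathcal C}\big[e^{tz}G_z(k)+(-1)^ke^{-t(2+z)}\tilde G_z(k)\big]dz.$$
On $\mathcal C$ we have $|e^{-t(2+z)}|\le e^{-t}$. By (14) and (15), in every environment,
$$p_t(k)+g_t(k)\le CL^{-1}W(k)^{-10}.\tag{16}$$
This also holds for $1\le t\le A$, since the number of jumps then has bounded exponential moments.

The function $\Gamma_z(x)$ is the Laplace transform of $t\mapsto g_t(x)$. Invert it along the two infinite rays $y\ge0$, and also differentiate the inversion formula in $x$. Since $\operatorname{Re}z\le-y$ for $y\ge1$, we get, for $x\ge0$,
$$|\mathcal I[\Gamma_z(x)]-g_t(x)|+|\mathcal I[-\tfrac12e^{-\kappa x}]-g_t'(x)|\le Ce^{-t}W(x)^{-10}.\tag{17}$$

For integer $t$, we also have $|(1+z)^t-e^{tz}|\le Ct|z|^2e^{-ty/2}$ on $\mathcal C$. Put $D_z=G_z-\Gamma_z$. Combining these estimates,
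$$p_t(k)-g_t(k)=\mathcal I[D_z(k)]+\Pi(k)+O(L^{-3}W(k)^{-10}).\tag{18}$$
Here $\Pi=0$ in continuous time, and in discrete time
$$\Pi(k)=\frac{(-1)^{t+k}}{2\pi i}\int_{\mathcal C}(1+z)^t\tilde G_z(k)\,dz.$$

## 5. Parity, and the proof of Theorem 3

Let $u=\tilde G_{z_0}$. The estimates on $u$ below hold for all real $t\ge A$.

The maximum principle gives $u\ge0$. Summing $\Delta u=(z_0m+V)u-\mathbf 1_0$ gives $\sum(z_0m+V)u=1$. Hence
$$\sum Vu\le1,\qquad\sum|\Delta u|\le2,\qquad|\nabla u|\le1.\tag{19}$$

Off the origin, $\Delta u\ge2z_0u$. For $j\ge0$, the function $w(k)=u(j)e^{-\sqrt{z_0}(k-j)}$ satisfies $\Delta w\le2z_0w$. The maximum principle gives $u\le w$ on $[j,\infty)$, and the negative half-line is treated in the same way. Since $\sqrt{z_0}\ge5/L$, the function $uW^5$ is nonincreasing in $|j|$ on each half-line.

Put $\phi(j)=(1-|j|/R_0)_+$ and $S=\sum\phi u$. Then $\sum_{|j|\le R_0/2}u(j)\le2S$. Cutting each half-line into blocks of length $\lfloor R_0/2\rfloor+1$ and using the monotonicity gives $\sum uW^4\le CS$. With $\chi(j)=\cosh(4j/L)$,
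$$\sum Vu\chi\le\sum(\Delta u+\mathbf 1_0)\chi=1+\sum u\Delta\chi\le1+CS.$$
As $m=2+V/2$, we conclude that
$$\sum muW^4\le C(1+S).\tag{20}$$

The resolvent identity, (14) and (20) give
$$|\tilde G_z(k)-u(k)|=\Big|(z_0-z)\sum_j\tilde G_z(k,j)m_ju(j)\Big|\lesssim L^{-1}(1+S)W(k)^{-4}.$$
Direct integration gives $|\int_{\mathcal C}(1+z)^tdz|\le2^{-t}$ for integer $t$. So, by (14) and (15),
$$|\Pi(k)|\le C(1+S)L^{-3}W(k)^{-4}.\tag{21}$$

If $V_{j_0}>0$ for some $j_0$, then (19) gives
$$\max u=u(0)\le B:=|j_0|+1/V_{j_0},\qquad S\le BR_0.\tag{22}$$

**Lemma 8.** *There is $\varepsilon_0=\varepsilon_0(\mu)\in(0,1)$ such that $\eta_t\le\varepsilon_0$ implies $t\ge A$ and*
$$|\Pi|\le CL^{-1}\eta_tW^{-4},$$
*with the exception for $\mu=2$ stated in Theorem 1. If $\mu>2$ and $\delta_t\le\varepsilon_0$, then also $|\Pi|\le CL^{-1}\delta_t^2W^{-4}$.*

*Proof.* By (9), a small $\varepsilon_0$ forces $t\ge A$. By (21), it suffices to bound $1+S$ by $CR_0^2\eta(R_0)$ for the first claim, and by $CR_0^2\delta(R_0)^2$ for the second.

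If $\mu<2$, then $\eta(R)\ge(2-\mu)/2$ for all $R$. The hypothesis is then void for small $\varepsilon_0$.

If $\mu=2$ and $V_{j_0}>0$, then $\rho\ge0$ and $h_R(0)\ge\frac12(R-|j_0|)_+\rho_{j_0}$. So $R^2\eta(R)\ge c_\omega R$, and (22) suffices.

Let $\mu>2$. By (19),
$$(\mu-2)S=\tfrac12\sum V\phi u-\sum\rho\phi u\le\tfrac12+\Big|\sum\rho\phi u\Big|.\tag{23}$$
Averaging $u(0)\le|j|+u(j)$ over $|j|\le r$ gives
$$u(0)\le r+S/r\qquad\text{for integers }1\le r\le R_0/2.\tag{24}$$
The product rule, (19), and (24) with $r=\lfloor R_0/2\rfloor$ give
$$\sum|\Delta(\phi u)|\le C(1+u(0)/R_0)\le C(1+S/R_0^2).$$
By (7) and (23), $S\le CR_0^2\eta(R_0)+C\eta(R_0)S$. Since $\eta(R_0)\le e^2\eta_t$, the last term can be absorbed when $\varepsilon_0$ is small.

For the second claim put $M=R_0\delta(R_0)\ge1$. By (8) and (23), $(\mu-2)S\le\frac12+Mu(0)$. Apply (24) with $r=\lceil2M/(\mu-2)\rceil$, which is at most $R_0/2$ for small $\varepsilon_0$. This gives $S\le CM^2$. ∎

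**Proof of Theorem 3.** If $\omega\equiv\frac12$, the odd-time return probabilities vanish and the sum in (A4) diverges.

Suppose $X$ is aperiodic. Let $\nu$ be the spectral measure of $P$ at the vector $\mathbf 1_0/m_0$, so that $p_n(0)=\int x^n\,d\nu$. By (20) and (22),
$$\int\frac{\nu(dx)}{(z_0+1+x)^2}=\sum mu^2\le CB(1+BR_0)\le C_\omega z_0^{-1/2}.$$
Here $z_0=A/t$ is an arbitrary number in $(0,1]$. Hence
$$\nu([-1,-1+\epsilon])\le C_\omega\epsilon^{3/2}\qquad(0<\epsilon\le1).$$
In particular $\nu$ has no atom at $-1$. The quantity $x^{2i+2}-x^{2i+1}$ is nonpositive on $[0,1]$ and positive on $(-1,0)$. Summing the geometric series and splitting dyadically in $1+x$,
$$\sum_{i=n}^N\big(p_{2i+2}(0)-p_{2i+1}(0)\big)\le\int_{(-1,0)}\frac{|x|^{2n+1}}{1+x}\,\nu(dx)\le C_\omega\sum_{l\ge0}2^{-l/2}e^{-n2^{-l}}\le\frac{C_\omega}{\sqrt{n+1}}.$$
Multiplying by $m_0$ gives (A4). ∎

## 6. Upper bounds and the expansion

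**Proof of (1) and (2).** If $\eta_t>\varepsilon_0$, then (1) follows from (16). Assume $\eta_t\le\varepsilon_0$, and drop the subscript $z$.

Direct computation on ℤ gives $(\mu z-\Delta)\Gamma=\mathbf 1_0+\xi$, where
$$\xi=\big(\kappa^2-2(\cosh\kappa-1)\big)\Gamma+\Big(\frac{\sinh\kappa}\kappa-1\Big)\mathbf 1_0.$$
By Taylor's formula and (14), $\sum W^7|\xi|\lesssim L^{-2}$. Convolving $(\mu z-\Delta)G=\mathbf 1_0-z\rho G$ with $\Gamma$ gives
$$D=-z\,\Gamma*(\rho G)-\xi*G,\qquad|\xi*G|\lesssim L^{-1}W^{-7}.\tag{25}$$

Both $f=G$ and $f=\Gamma$ satisfy
$$|f|\lesssim LW^{-7},\qquad\sum W^7|\Delta f|\lesssim1,\qquad|\nabla f|\lesssim W^{-7}.\tag{26}$$
The first bound is (14). The second follows from (13), (14) and the equations $\Delta G=zmG-\mathbf 1_0$ and $\Delta\Gamma=\mu z\Gamma-\mathbf 1_0-\xi$. The third follows by summing $\Delta f$ outwards to infinity.

Fix $k$ and put $f(j)=\Gamma(k-j)G(j)$. We use the product rule
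$$\Delta(ab)(j)=(a\Delta b+b\Delta a+\nabla a\nabla b)(j)+(\nabla a\nabla b)(j-1)$$
and the inequality $W(k)^4W(j)^2\le W(j)^6W(k-j)^4$. With (26) they give $\sum W^2|\Delta f|\lesssim LW(k)^{-4}$. By (11), (25) and (9),
$$|D|\lesssim L\eta_tW^{-4}.\tag{27}$$
Now (15), (18) and Lemma 8 prove (1).

The first bound in (2) follows from (1) and (13). For the second, (12) gives $|\sum_{k\le x}\rho_kg_t(k)|\le C\delta_t$, while $\mu\sum_{k\le x}g_t(k)=\Phi_t(x)+O(1/L)$. Combine these with the first bound and (9). ∎

**Proof of Theorem 4.** By (12) and $|g_t''|\le CL^{-3}W^{-7}$, we have $|\ell_t|\le CL^{-1}\delta_tW^{-4}$. Together with (13) and (16), this settles the case $\delta_t>\varepsilon_0$. Assume $\delta_t\le\varepsilon_0$.

We first estimate $\nabla D$. For $f(j)=\nabla\Gamma(k-j)G(j)$,
$$\nabla f(j)=\nabla\Gamma(k-j-1)\nabla G(j)-\Delta\Gamma(k-j)G(j).$$
By (26), $\sum W^2|\nabla f|\lesssim LW(k)^{-4}$. Taking the gradient of (25) and using (12) and (9), we get
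$$|\nabla D|\lesssim\delta_tW^{-4}.\tag{28}$$

Next let $f(j)=\Gamma(k-j)D(j)$. By (26)–(28),
$$|\nabla f(j)|\lesssim L\delta_tW(j)^{-4}W(k-j)^{-7}.$$
So (12) gives $|z\Gamma*(\rho D)|\lesssim L\delta_t^2W^{-2}$. Substituting $G=\Gamma+D$ in the first term of (25),
$$\Big|D(k)+\frac1{4\mu}\sum_j\rho_je^{-\kappa(|j|+|k-j|)}\Big|\lesssim L\delta_t^2W(k)^{-2}.$$

Put $q(k)=\mathcal I[D_z(k)]$. Integrate the last bound and (28) using (15). The main term is evaluated by (17), whose errors are summed using (13). This gives
$$|q-\ell_t|\le CL^{-1}\delta_t^2W^{-2},\qquad|\nabla q|\le CL^{-2}\delta_tW^{-4}.$$
By (18), (9) and Lemma 8, $|p_t-g_t-q|\le CL^{-1}\delta_t^2W^{-4}$. This proves (5).

For (6), write
$$m(p_t-g_t)-\mu\ell_t=m(p_t-g_t-q)+\rho q+\mu(q-\ell_t)$$
and sum over $k\le x$. Each of the three sums is $O(\delta_t^2)$: the first by (13), the second by (12), and the third directly. ∎

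## 7. Lower bounds and exact criteria

In discrete time, read $p_s$ and $Z_s$ inside integrals as $p_{\lfloor s\rfloor}$ and $Z_{\lfloor s\rfloor}$. For integers $0<a<b$, the heat equations give
$$m(p_b-p_a)=\Delta\int_a^bp_s\,ds,\qquad\mu(g_b-g_a)=\Big(\int_a^bg_s\,ds\Big)''.\tag{29}$$

**Proof of (3).** Let $\epsilon$ be the bracket on the right of (3). Put
$$v=p_t-p_{2t},\quad\bar v=g_t-g_{2t},\quad U=\int_t^{2t}p_s\,ds,\quad\bar U=\int_t^{2t}g_s\,ds.$$
On $[-R,R]$ we have $|v-\bar v|\le2\epsilon/R$ and $|U-\bar U|\le C\epsilon R$. In discrete time this uses $|g_s-g_{\lfloor s\rfloor}|\le CR^{-3}$. Since $\Delta\bar U=\bar U''+O(R^{-3})$, (29) gives
$$\rho\bar v=m(\bar v-v)-\Delta(U-\bar U)+O(R^{-3}).\tag{30}$$

For $|x|\le R$ and $s\ge\mu R^2$ we have $\partial_sg_s(x)<0$. By scaling, $\bar v(x)=R^{-1}\psi(x/R)$ for a fixed smooth function $\psi$ that is positive on $[-1,1]$.

Fix $|k|\le R$. Let $f(j)=\gamma_R(k,j)/\bar v(j)$ for $|j|\le R$, and $f(j)=0$ otherwise. The product rule gives $|f|\le CR^2$ and $\sum|\Delta f|\le CR$, and $\Delta f$ is supported in $[-R,R]$. Multiply (30) by $f$ and sum by parts:
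$$|h_R(k)|\le C\epsilon T_R(k)+C\epsilon R^2+C.$$
Now $T_R(k)\le R^2(\mu/2+\eta(R))$ and $\epsilon\ge R^{-2}$. Hence $\eta(R)\le C\epsilon(1+\eta(R))$, which implies (3). ∎

**Proof of (4).** Let $\epsilon$ be the bracket on the right of (4). We may assume that it is small. For $i=1,2$ put
$$U_i=\int_{iR^2}^{(i+1)R^2}p_s\,ds,\qquad\psi_i=\int_i^{i+1}g_s\,ds,\qquad\bar U_i(x)=R\psi_i(x/R).$$
By (16), $0\le U_i\le CR$. Summing (29) over a half-line gives
$$\nabla U_i(k)=\mathbb P(Z_{(i+1)R^2}\le k)-\mathbb P(Z_{iR^2}\le k)=\nabla\bar U_i(k)+O(\epsilon).$$
Thus $|\nabla U_i|\le1$, and there are numbers $c_i$ with $|c_i|\le C$ such that
$$U_i=\bar U_i+Rc_i+O(\epsilon R)\quad\text{on }[-R,R].\tag{31}$$

For every interval $I\subset[-R,R]$,
$$\sum_ImU_i=\int_{iR^2}^{(i+1)R^2}\mathbb P(Z_s\in I)\,ds=\mu\sum_I\bar U_i+O(\epsilon R^2).$$
By Abel summation, for any function $f$ on $I$ with total variation $\operatorname{TV}(f)$,
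$$\Big|\sum_If\,(mU_i-\mu\bar U_i)\Big|\le C\epsilon R^2\big(\max_I|f|+\operatorname{TV}(f)\big).\tag{32}$$

Apply (32) with $(i,f)=(1,U_2)$ and $(2,U_1)$, and subtract. The terms containing $m$ cancel, leaving $\sum_I(U_2\bar U_1-U_1\bar U_2)=O(\epsilon R^3)$. Insert (31) and compare Riemann sums with integrals:
$$\sup_{0\le x\le1}\Big|\int_0^x(c_2\psi_1-c_1\psi_2)\Big|\le C\epsilon.$$
The ratio $\psi_i(1)/\psi_i(0)$ is a weighted average of $e^{-\mu/4s}$ over $s\in[i,i+1]$, so the two ratios differ. Hence $\psi_1,\psi_2$ are linearly independent on $[0,1]$, and $|c_1|+|c_2|\le C\epsilon$.

It follows that $U_1=\bar U_1(1+O(\epsilon))\ge cR$ on $[-R,R]$. Then $f=1/U_1$ has maximum and total variation $O(1/R)$ there. By (32), $\sum_Im=\mu\,\#(I\cap\mathbb Z)+O(\epsilon R)$, which is (4). ∎

**Proof of Corollary 2.** Condition (A2) says that $F(j)=o(|j|)$. This is equivalent to $\delta(R)\to0$, and so implies $\eta_t\le\delta_t\to0$. By (1) and (2), statement 1 implies statements 2, 3 and 4. Clearly 4 implies 3.

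Statement 2 gives $\mathcal K(t)\to0$ by Pólya's theorem. Then (4) gives $\delta(R)\to0$, which is statement 1.

Statement 3 gives $\eta(R)\to0$ by (3). For $f\in C_c^2(\mathbb R)$, (7) then gives $R^{-1}\sum_j\rho_jf(j/R)\to0$. So the positive measures with mass $m_j/R$ at $j/R$ converge vaguely to $\mu\,dx$. This implies (A2).

Under these conditions, $\sqrt t\,\mathbb P(Z_t=k)\to m_kg_1(0)$ for each $k$. So (A3) forces $m$ to be bounded. The converse follows from (16).

The assertions about rates follow from (1)–(4), since $\eta_t\le\sup_{R\ge\sqrt t}\eta(R)$, and likewise for $\delta_t$. ∎

## 8. Proof of Theorem 5

Here $\mu>2$, so Theorems 1 and 4 apply with nonrandom constants. From now on constants may depend on the law of $m_0$.

Put $F_L(y)=F(\lfloor Ly\rfloor)$, and, when the variance is finite, $b_L=\varsigma\sqrt{2L\log\log L}$. Let $\mathcal H$ be the set of absolutely continuous $f$ on ℝ with $f(0)=0$ and $\int f'^2\le1$. We use the following classical facts.

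- **(F1)** Under the hypothesis of (a), almost surely and on every compact interval, $F_L/b_L$ is relatively compact in the uniform norm as $L\to\infty$. Its cluster set consists of the restrictions of functions in $\mathcal H$. This is Strassen's theorem [Str] for the pair of independent walks on the two half-lines.
- **(F2)** Under the hypothesis of (b), $F_L/a_{R_0}\to\mathcal S$ in law in the Skorokhod topology, and hence in $L^1_{\rm loc}$ [Sk]. Also $\mathbf E|F(n)|^p\le C_pa_n^p$ for $1<p<\alpha$ [IL, Lemma 5.2.2].
- **(F3)** If $1<\alpha\le2$ and $\mathbf Em_0^\alpha<\infty$, then $\mathbf E|F(n)|^\alpha\le2n\,\mathbf E|\rho_0|^\alpha$ [BE]. If also $\alpha<2$, then $F(\pm n)=o(n^{1/\alpha})$ almost surely (Marcinkiewicz–Zygmund).

For $p>1$, the inequalities of Doob and Minkowski give
$$\Big\|\max_{|j|\le iR_0+1}|F(j)|\Big\|_{L^p(\mathbf P)}\le C_p\,i\,\|F(R_0)\|_{L^p(\mathbf P)}\qquad(i\ge1).$$
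Summing over $i$ against the exponential weights in $\delta_t$ yields
$$\|\delta_t\|_{L^p(\mathbf P)}\le C_pL^{-1}\big(1+\|F(R_0)\|_{L^p(\mathbf P)}\big).\tag{33}$$

Let $K(x,y)=g_1'(|y|+|x-y|)$ and $\mathcal B=L^1(e^{-3|y|}dy)$. Define
$$\Lambda f(x)=-\frac1{2\mu}\int f(y)\,\partial_yK(x,y)\,dy.$$
Since $|\partial_yK|\le Ce^{-3|y|-3|x-y|}$, dominated convergence shows that $\Lambda$ is a bounded operator from $\mathcal B$ to $C_0(\mathbb R)$.

Summation by parts and scaling give $\ell_t(k)=L^{-2}\Lambda F_L(k/L)$. So (5) gives
$$\sup_k\big|t(p_t(k)-g_t(k))-\Lambda F_L(k/L)\big|\le CL\delta_t^2.\tag{34}$$
By (10),
$$\int_{|y|>N}|F_L(y)|e^{-3|y|}dy\le CL\delta_te^{-N}.\tag{35}$$
Linear interpolation on $L^{-1}\mathbb Z$ converges to the identity uniformly on compact subsets of $C_0(\mathbb R)$. The restriction to the grid in (34) therefore does not affect the limits below.

**(a)** By (F1), $\delta_t=O(b_L/L)$ almost surely. So the error in (34) is $o(b_L)$. By (F1) and (35), $F_L/b_L$ is relatively compact in $\mathcal B$, with cluster set $\mathcal H$. Hence
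$$\limsup_{t\to\infty}\frac{L\,\mathcal E(t)}{b_L}=\sup_{f\in\mathcal H}\|\Lambda f\|_\infty=\frac1{2\mu}\sup_x\|K(x,\cdot)\|_{L^2}.$$
The last step uses $\Lambda f(x)=\frac1{2\mu}\int K(x,y)f'(y)\,dy$ and the equality case of Cauchy–Schwarz.

The norm is even in $x$, and for $x\ge0$
$$\|K(x,\cdot)\|_{L^2}^2=x\,g_1'(x)^2+\int_x^\infty g_1'(r)^2dr.$$
The derivative of this expression is $2xg_1'(x)g_1''(x)$, so the maximum is at $x=\sigma$. Since $g_1'(\sigma r)^2=r^2e^{-r^2}/(8\pi)$, the maximum equals $\sigma J/(8\pi)$. This gives the stated constant.

For $\mathcal K$, the upper bound follows from (2). The lower bound follows from (4), because $\delta(R)\ge|F(R)|/R$ and $\limsup|F(R)|/b_R=1$.

**(b)** By (F2) and (33), the variables $L\delta_t/a_{R_0}$ are tight. Also $\delta_t\to0$ almost surely, by the law of large numbers. So the error in (34), divided by $a_{R_0}$, tends to $0$ in probability.

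By (F2) and (35), $F_L/a_{R_0}\to\mathcal S$ in law in $\mathcal B$. Applying $\Lambda$ gives convergence to $\Lambda\mathcal S$, which is the stated process after integration by parts. The variable $\Lambda\mathcal S(0)$ is nondegenerate stable, so $0<\|\Lambda\mathcal S\|_\infty<\infty$ almost surely.

**(c)** If $\mathbf Em_0^\alpha<\infty$, then $\eta(R)\le\delta(R)=o(R^{1/\alpha-1})$ by (F3), and Corollary 2 gives both rates.

Conversely, either rate implies $\eta(R)=o(R^{1/\alpha-1})$ almost surely, by Corollary 2. The functions $\phi_i(j)=(1-|2^{-i}j-3|)_+$ have disjoint supports in ℤ and satisfy $\sum|\Delta\phi_i|=4\cdot2^{-i}$. By (7) with $R=2^{i+2}$, we have $\sum\rho\phi_i=o(2^{i/\alpha})$ almost surely.

The same holds for $\hat\rho=\rho-\rho'$, where $\rho'$ is an independent copy of $\rho$. The sums $\sum\hat\rho\phi_i$ are independent, so the second Borel–Cantelli lemma gives
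$$\sum_i\mathbf P\Big(\Big|\sum\hat\rho\phi_i\Big|>2^{i/\alpha}\Big)<\infty.$$
For independent symmetric variables $\zeta_j$, Lévy's inequality states that $\mathbf P(\max|\zeta_j|>x)\le2\mathbf P(|\sum\zeta_j|>x)$. At least $2^i$ sites have $\phi_i\ge\frac12$. With $q_i=\mathbf P(|\hat\rho_0|>2^{1+i/\alpha})$, we obtain
$$\sum_i\big(1-(1-q_i)^{2^i}\big)<\infty.$$
Hence $\sum_i2^iq_i<\infty$, that is, $\mathbf E|\hat\rho_0|^\alpha<\infty$. Therefore $\mathbf Em_0^\alpha<\infty$.

**(d)** By (F3) and (33),
$$\mathbf E\min(\delta_t,\delta_t^2)\le\mathbf E\delta_t^\alpha\le CL^{1-\alpha}.$$
Take expectations in (5) and (6). The claim follows because $\mathbf E\ell_t(k)=0$, $\mathbf Em_k=\mu$, and $\mu\sum_{k\le x}g_t(k)=\Phi_t(x)+O(1/L)$. ∎
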